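\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
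\newcommand{\cK}{\mathcal{K}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Uniform bounds on symbolic powers in rings of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A15, 26E10; Secondary 46E25, 14F18, 32A26}
\keywords{uniform bounds, symbolic powers, closed ideals, multiplier ideals,
Whitney extension}

\begin{abstract}
We prove uniform bounds on symbolic powers in the non-Noetherian ring of smooth
functions on a $d$-dimensional manifold. A smooth function that vanishes to order
$d(n+2d)+1$ on an arbitrary closed set is a finite sum of products of $n$ smooth
functions vanishing on that set. More generally, for every closed ideal $I$, the
closure of $I^{d(n+2d)+1}$ lies in the algebraic power $I^n$. The coefficient $d$
of $n$ is optimal. These are analogues of the theorems of Ein--Lazarsfeld--Smith,
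Hochster--Huneke, Ma--Schwede, and Murayama for regular rings. The main step is to
realize the multiplier ideals of the Taylor series of a smooth function by smooth
functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a smooth manifold of dimension $d\ge1$, let $E\subseteq M$ be closed,
and let $I_E\subseteq C^\infty(M)$ be the ideal of functions vanishing on $E$.
In keeping with the Zariski--Nagata theorem, the \textsl{$k$-th symbolic power} of
$I_E$ is
\[
 I_E^{(k)}\coloneqq\{f\in C^\infty(M)\mid
 \text{all derivatives of $f$ of order less than $k$ vanish on $E$}\}.
\]
It contains the ordinary power $I_E^k$, which consists of \emph{finite} sums of
products. Our first result is a containment in the other direction that does not
depend on $E$.

\begin{alphthm}\label{thm:A}
For every closed subset $E\subseteq M$ and every $n\ge1$, we have
\[
 I_E^{(d(n+2d)+1)}\subseteq I_E^n.
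\]
\end{alphthm}

For Noetherian rings, the comparison of the symbolic and adic topologies goes back
to a question of Hartshorne \cite{Har70}. Swanson \cite{Swa00} showed that
equivalent topologies are linearly equivalent. In a regular ring one has the
uniform containment $I^{(hn)}\subseteq I^n$, where $h$ bounds the analytic spreads
of $I$ at its associated primes. This is due to Ein, Lazarsfeld, and Smith
\cite{ELS01} and Hochster and Huneke \cite{HH02} in equal characteristic, and to
Ma and Schwede \cite{MS18} and Murayama \cite{Mur21,Mur22} in mixed
characteristic. Uniform containments are also known in some singular Noetherian
rings; see \cite{Pol24} and its references.

The ideals $I_E$ are usually not finitely generated, and their powers need not be
closed. The classical results about them include Whitney's spectral theorem
\cite{Whi48}, Malgrange's theorems on analytic sets \cite{Mal66}, and Tougeron's
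factorization of flat functions \cite[Chapitre V]{Tou72}, which gives
$\bigcap_kI_E^{(k)}\subseteq I_E^n$. Even the possible finite jets of functions
vanishing on a closed set are hard to describe \cite{FS24}. For general $E$ and
$d\ge2$, we know of no earlier result giving any $k$ with
$I_E^{(k)}\subseteq I_E^2$, even if $k$ may depend on $E$.\medskip

Theorem \ref{thm:A} is a case of a theorem about all closed ideals, in which the
points of $M$ take the place of associated primes. Let $(\hO_x,\fm_x)$ be the ring
of formal power series at $x$, and let $T_x\colon C^\infty(M)\to\hO_x$ be the
Taylor map. Given an arbitrary family of ideals $\fq_x\subseteq\hO_x$, put
\begin{equation}\label{eq:symb}
 I^{(k)}\coloneqq\{f\in C^\infty(M)\mid T_xf\in\fq_x^k\text{ for all }x\in M\},
 \qquad I\coloneqq I^{(1)}.
\end{equation}
We call $(\fq_x)$ a \textsl{presentation} of $I$. Throughout, $h\ge1$ is an
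integer bounding the analytic spreads of the proper ideals $\fq_x$. One can always
take $h=d$. A bar denotes integral closure, and $\cl$ denotes closure in the
Fr\'echet topology of $C^\infty(M)$.

\begin{alphthm}\label{thm:B}
For every presentation and every $n\ge1$, we have
\[
 I^{(h(n+2d)+1)}\subseteq I^n.
\]
More precisely, let $k=h(n+2d)+1$, and suppose $T_xf\in\overline{\fq_x^k}$ for all
$x$. Then $f$ lies in the $n$-th power of an ideal generated by $(d+1)(n+2d+1)$
elements of $I$.
\end{alphthm}

Every closed ideal is presented by the ideals $T_xI$, and for that presentation
$I^{(k)}=(I^k)^{\cl}$. Thus
\begin{equation}\label{eq:closed}
 \bigl(I^{d(n+2d)+1}\bigr)^{\cl}\subseteq I^n
 \qquad\text{for every closed ideal }I\subseteq C^\infty(M).
\end{equation}
In particular, the $I$-adic completion of $C^\infty(M)$ is the Fr\'echet algebra
$\varprojlim C^\infty(M)/(I^n)^{\cl}$. For another example, suppose $E$ is a union
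of submanifolds of codimension at most $h$, not necessarily locally finite.
Choosing one of them through each point of $E$ replaces the exponent in Theorem
\ref{thm:A} by $h(n+2d)+1$.

If we allow a closure on the right, we obtain the product containment of Johnson
\cite{Joh14} and Murayama \cite[Theorem B]{Mur22}, with the exponent increased by
one.

\begin{alphthm}\label{thm:C}
For every presentation and all integers $s_1,\dots,s_n\ge0$ with sum $s$, we have
\[
 I^{(s+nh+1)}\subseteq\Bigl(\prod_{i=1}^nI^{(s_i+1)}\Bigr)^{\cl}.
\]
\end{alphthm}

The coefficient of $n$ in Theorem \ref{thm:A} and in \eqref{eq:closed} cannot be
lowered.

\begin{alphthm}\label{thm:D}
For all $d\ge1$ and $n\ge2$, there is a countable compact set $E\subseteq\RR^d$
such that $(I_E^{d(n-1)})^{\cl}\not\subseteq I_E^n$. In particular,
$I_E^{(d(n-1))}\not\subseteq I_E^n$.
\end{alphthm}

We have not determined the exact exponent: the best uniform one lies between
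$d(n-1)+1$ and $d(n+2d)+1$. Our results also do not improve the Noetherian
containment.\medskip

The starting point is the argument in \cite{Mur22}. There, one adjoins an $n$-th
root of $f\in I^{(hn)}$, places it in $IB$ for a big Cohen--Macaulay algebra $B$
by a Brian\c{c}on--Skoda theorem, and descends by faithful flatness. For smooth
functions we replace the root $f^c$ by functions in $I$ that are at least as large
as $|f|^c$ at complex points close to $M$. This is the idea of Demailly's
approximation theorem \cite{Dem92}. We need two ingredients.
\begin{enumerate}[label=$(\textup{\Roman*})$]
 \item After an arbitrarily small decrease of $c$, jets in the multiplier ideal of
 $(T_xf)^c$ extend to smooth functions satisfying the corresponding condition at
 every point (Proposition \ref{prop:realize}).
 \item A Brian\c{c}on--Skoda-type division holds for ideals with smooth generators
 (Proposition \ref{prop:division}).
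\end{enumerate}
The main difficulty is (I). A smooth function has no holomorphic extension, and its
Taylor series at nearby points agree only approximately. We solve the problem for
boundedly many points at a time with H\"ormander's estimate. Fefferman's finiteness
theorem \cite{Fef05} then gives a solution of any prescribed finite smoothness.
Solvability in every $C^m$ does not in general imply solvability in $C^\infty$, as
Paw{\l}ucki showed for extension problems \cite{Paw98}. We get around this by
decreasing $c$ slightly each time we increase $m$, with the decreases summable.
For (II) we adapt Berndtsson's division formula \cite{Ber83}. Andersson has used
such formulas to divide smooth functions by holomorphic generators
\cite{And04,And19}.

\subsection*{Outline}
In \S\ref{sect:prelims} we state the results that we quote and define the
multiplier ideals. We prove (I) in \S\ref{sect:realize} and (II) in
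\S\ref{sect:division}. The four theorems are proved in \S\ref{sect:proofs}.

\subsection*{Conventions}
Manifolds are Hausdorff, second countable, and without boundary. Functions on them
are real-valued. On $\RR^d$, the Taylor polynomial of degree $m$ is $T_x^mg$,
viewed also as a polynomial on $\CC^d$, and
$\|g\|_m=\max_{|\alpha|\le m}\sup|\partial^\alpha g|$. The space $C^m(\RR^d)$ has
the topology of $C^m$ convergence on compact sets.

We write $\BB(x,\rho)$ for an open ball in $\CC^d$ with real center. A holomorphic
function on it is \textsl{real} if it is real at real points. If $g$ is
holomorphic, then $g^\sharp(z)=\frac12(g(z)+\overline{g(\bar z)})$ is real, and
$g=g^\sharp+i(-ig)^\sharp$. The operation $\sharp$ does not increase $L^2$ norms
with conjugation-invariant weights. The letter $C$ denotes positive constants that
may change from line to line.

\section{Preliminaries}\label{sect:prelims}
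\subsection{Closed ideals and jets}
\begin{theorem}[{\cite{Whi48}; \cite[Chapter II]{Mal66}}]\label{thm:whitney}
Let $0\le m\le\infty$, and let $J\subseteq C^m(M)$ be an ideal. A function lies in
the closure of $J$ if and only if, at each point, its $m$-jet is the $m$-jet of an
element of $J$.
\end{theorem}

Since $T_x$ is surjective, $T_xJ$ is an ideal for every ideal
$J\subseteq C^\infty(M)$, and $T_x$ commutes with products of ideals. This gives
the description of $(I^k)^{\cl}$ used in \eqref{eq:closed}. Conversely, the ideals
\eqref{eq:symb} are closed, because $\fa=\bigcap_m(\fa+\fm_x^m)$ for every ideal
$\fa\subseteq\hO_x$ by Krull's intersection theorem.

The next statement is the case of Fefferman's theorem in which the modulus of
continuity is linear and the Whitney convex sets are ideals. An ideal is Whitney
convex with constant $1$.

\begin{theorem}[{\cite{Fef05}}]\label{thm:fefferman}
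For $m,d\ge1$ there are constants $k^\#$ and $C$ with the following property. Let
$Y\subseteq\RR^d$ and $\lambda>0$. For each $\xi\in Y$, let $P_\xi$ be an $m$-jet at
$\xi$, and let $\sigma_\xi$ be an ideal in the ring of $m$-jets at $\xi$. Suppose
that for every $S\subseteq Y$ with $\#S\le k^\#$ there is a function $U_S$ with
$\|U_S\|_{C^{m,1}(\RR^d)}\le\lambda$ and $T_\xi^mU_S\in P_\xi+\sigma_\xi$ for all
$\xi\in S$. Then there is a function $U$ with $\|U\|_{C^{m,1}(\RR^d)}\le C\lambda$
and $T_\xi^mU\in P_\xi+\sigma_\xi$ for all $\xi\in Y$.
\end{theorem}

\subsection{\texorpdfstring{$L^2$}{L2} estimates}
\begin{theorem}\label{thm:L2}
Let $\BB\subseteq\CC^d$ be a ball of radius at most $2$, and let
$\Phi\not\equiv-\infty$ be plurisubharmonic on $\BB$.
\begin{enumerate}[label=$(\roman*)$,ref=\roman*]
\item\label{L2:hor} \textup{(H\"ormander; see \cite[Appendix]{Blo05})}
Let $\alpha$ be a smooth $\db$-closed $(0,1)$-form with
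$i\bar\alpha\wedge\alpha\le H\,i\partial\db\Phi$, where $H\ge0$ is locally bounded
and $\int He^{-\Phi}<\infty$. Then $\db u=\alpha$ has a solution with
$\int|u|^2e^{-\Phi}\le C_d\int He^{-\Phi}$.
\item\label{L2:OT} \textup{(Ohsawa--Takegoshi \cite{OT87})}
For every $z\in\BB$ there is a holomorphic function $g$ on $\BB$ with
$\int|g|^2e^{-\Phi}\le1$ and $|g(z)|^2\ge C_d^{-1}e^{\Phi(z)}$.
\end{enumerate}
\end{theorem}

\subsection{Multiplier ideals of Taylor series}
We use the following facts about multiplier ideals of nonzero ideals on $\CC^d$,
with rational exponents; see \cite[Chapter 9]{Laz04}. They agree with the ideals
defined by local integrability, they depend only on integral closures, and they
satisfy $\fa\subseteq\cJ(\fa)$. For the ideal $\fm$ of a point,
$\cJ(\fm^\mu)=\fm^{\lfloor\mu\rfloor-d+1}$, where non-positive powers are the unit
ideal. Finally,
\begin{align}
 \cJ(\fb^\lambda)&\subseteq\fb^{s+1}
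 \quad\text{if $\fb$ has $h$ generators and $\lambda\ge h+s$},\label{eq:skoda}\\
 \cJ(\fa^{\lambda+\mu})&\subseteq\cJ(\fa^\lambda)\,\cJ(\fa^\mu),\label{eq:subadd}\\
 \cJ((\fa+\fb)^\gamma)&\subseteq
 \sum_{\lambda+\mu=\gamma}\cJ(\fa^\lambda)\,\cJ(\fb^\mu).\label{eq:sum}
\end{align}
These are Skoda's theorem, subadditivity \cite{DEL00}, and Musta\c{t}\u{a}'s
summation theorem \cite{Mus02}.

\begin{definition}
Fix $f\in C^\infty(\RR^d)$. For $0<c\le1$ and $N\ge1$, let
$\fj_x(c,N)\subseteq\hO_x$ consist of the series whose truncation $P$ of degree $N$
makes
\[
 |P(z)|^2\bigl(|T_x^Nf(z)|+|z-x|^N\bigr)^{-2c}
\]
integrable near $x$ in $\CC^d$.
\end{definition}

This is an ideal containing $\fm_x^N$. Its complexification is the completed
multiplier ideal of $(T_xf)+\fm_x^N$ with exponent $c$. It shrinks as $c$ or $N$
increases. Containments between ideals of $\hO_x$ can be checked after
complexification.

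\begin{lemma}\label{lem:skoda}
Let $\fq\subseteq\hO_x$ be the unit ideal or an ideal of analytic spread at most
$h$. Suppose $T_xf\in\overline{\fq^k}$ and $(h+s)/k<c\le1$. Then, for each $m$, we
have $\fj_x(c,N)\subseteq\fq^{s+1}+\fm_x^{m+1}$ for all large $N$.
\end{lemma}
\begin{proof}
We may assume that $\fq$ is proper and $c$ is rational. Since $\RR$ is infinite,
$\fq$ has a reduction with $h$ generators \cite[Proposition 8.3.7]{SH06}. Choose an
integer $L>m$ with $L(ck-h-s)\ge m+d$. Let $\fb$ be generated by the truncations of
these generators modulo $\fm_x^L$, and put $\fa=\fb+\fm_x^L$.

For $N\ge kL$ we have $(T_xf)+\fm_x^N\subseteq\overline{\fa^k}$. All these ideals
have finite colength, so this containment can be read in the polynomial ring.
Hence $\fj_x(c,N)\subseteq\cJ(\fa^{ck})$. If $\fb=0$, the latter ideal lies in
$\fm_x^{m+1}$. Otherwise, \eqref{eq:sum} puts it in the sum of the ideals
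$\cJ(\fb^\lambda)\cJ(\fm_x^{L\mu})$ with $\lambda+\mu=ck$. A term with
$\lambda\ge h+s$ lies in $\fb^{s+1}\subseteq\fq^{s+1}+\fm_x^L$ by
\eqref{eq:skoda}. Every other term has $L\mu\ge m+d$, and so lies in
$\fm_x^{m+1}$.
\end{proof}

\subsection{Almost analytic extensions}\label{sect:aa}
An \textsl{almost analytic extension} of $g\in C_c^\infty(\RR^d)$ is a
complex-valued function $\tilde g\in C_c^\infty(\CC^d)$, supported in $|y|\le1$,
such that
\begin{equation}\label{eq:aa}
 \tilde g(x+iy)-T_x^mg(x+iy)=O(|y|^{m+1})\qquad\text{for every }m,
\end{equation}
uniformly in $x$. All derivatives of $\db\tilde g$ are then $O(|y|^m)$ for every
$m$.

Let $\cB$ be a bounded subset of $C^\infty(\RR^d)$ whose elements are supported in
a fixed ball. Fix a cutoff $\psi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. If
$1\le\lambda_l\to\infty$ fast enough, then Borel's series
\begin{equation}\label{eq:borel}
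 \tilde g(x+iy)=\sum_\alpha\frac{\partial^\alpha g(x)}{\alpha!}(iy)^\alpha\,
 \psi(\lambda_{|\alpha|}|y|^2)
\end{equation}
is an almost analytic extension of each $g\in\cB$, and \eqref{eq:aa} holds
uniformly on $\cB$. Indeed, it suffices to make the terms with $|\alpha|=l\ge1$
have total $C^{l-1}$ norm at most $2^{-l}$ for all $g\in\cB$. For $y\ne0$ the sum
is finite, so it defines a continuous linear functional on all of
$C^\infty(\RR^d)$.

A \textsl{gauge} is a smooth function $\omega(y)$ that is positive for $y\ne0$ and
flat at $0$. On $|y|\le1$, any function of $y$ that is $O(|y|^m)$ for every $m$ is
bounded by a gauge. To see this, add $2^{-l^2}$ to its supremum on the $l$-th
dyadic shell, and glue these constants with a dyadic partition of unity.

\section{Realizing multiplier ideals by smooth functions}\label{sect:realize}
\begin{notation}\label{not:main}
In this section, $(\fq_x)$ is a presentation of an ideal
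$I\subseteq C^\infty(\RR^d)$. We fix $f\in C_c^\infty(\RR^d)$ and $k\ge1$ such that
$T_xf\in\overline{\fq_x^k}$ for all $x$. Constants may depend on $f$. We put
\[
 \cA(c,N)\coloneqq\{g\in C^N(\RR^d)\mid T_x^Ng\in\fj_x(c,N)
 \text{ for all }x\in\RR^d\}.
\]
This is an ideal of $C^N(\RR^d)$.
\end{notation}

\subsection{Correction on a ball}
The first lemma removes a truncation from a weight. Cutting off along a sublevel
set and solving a $\db$-equation is a standard device in the study of the openness
of multiplier ideals.

\begin{lemma}\label{lem:cutoff}
Let $0<2\eps<c\le1$ and $0<\eta\le1$. Let $p$ and $G$ be holomorphic on
$\BB=\BB(0,2)$, with $|p|\le A$ and $\int_\BB|G|^2(|p|+\eta)^{-2c}\le A$. Then
there is a holomorphic function $G'$ on $\BB$ such that
\[
 \|G'-G\|_{L^2(\BB)}\le C\eta^\eps
 \qquad\text{and}\qquad
 \int_\BB|G'|^2|p|^{-2(c-2\eps)}<\infty,
\]
where $C$ depends only on $d$, $A$, and $\eps$. For $p=0$, the second condition
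means $G'=0$.
\end{lemma}
\begin{proof}
We have $\int_{|p|\le2\eta}|G|^2\le C\eta^{2c}$, which settles the case $p=0$.
Otherwise, let $\chi$ be a smooth function with values in $[0,1]$ that equals $1$
on $(-\infty,1]$ and $0$ on $[4,\infty)$. Put $\chi_\eta=\chi(|p|^2/\eta^2)$ and
\[
 \alpha=G\,\db\chi_\eta,\qquad
 \Phi=(c-2\eps)\log|p|^2+\eps\log(|p|^2+\eta^2).
\]
The form $\alpha$ is supported in $Z=\{\eta\le|p|\le2\eta\}$. Since
\[
 i\partial\db\Phi\ge\frac{\eps\eta^2}{(|p|^2+\eta^2)^2}\,i\,dp\wedge d\bar p,
\]
Theorem \ref{thm:L2}$(\ref{L2:hor})$ applies with $H=C|G|^2\mathbf 1_Z$. On $Z$ we
have $e^{-\Phi}\le\eta^{-2(c-\eps)}$. We obtain $u$ with $\db u=\alpha$ and
$\int|u|^2e^{-\Phi}\le C\eta^{2\eps}$.

The function $G'=(1-\chi_\eta)G+u$ is holomorphic. Both assertions follow because
$p$ is bounded, $1-\chi_\eta$ vanishes where $|p|\le\eta$, and
$\|\chi_\eta G\|_{L^2}\le C\eta^c$.
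\end{proof}

We can now correct a holomorphic function so that it satisfies the multiplier
conditions at all real points of a ball. The size of the correction is governed by
$N$, while its smoothness $N'$ is arbitrary.

\begin{proposition}\label{prop:correct}
Fix $0<2\eps<c\le1$ and $N,N'\ge1$. There is a constant $C$ with the following
property. Let $x\in\RR^d$ and $0<\rho\le1$, and let $g$ be a real holomorphic
function on $\BB(x,2\rho)$ with
\begin{equation}\label{eq:normalized}
 \int_{\BB(x,2\rho)}|g|^2\bigl(|T_x^Nf|+\rho^N\bigr)^{-2c}\le1.
\end{equation}
Then there is $u\in C^{N'}(\RR^d)$ such that
$|\partial^\alpha u|\le C\rho^{\eps N-d-|\alpha|}$ for $|\alpha|\le N'$, and
\[
 T_\xi^{N'}(g+u)\in\fj_\xi(c-2\eps,N')
 \qquad\text{for all }\xi\in\RR^d\text{ with }|\xi-x|\le\rho.
\]
\end{proposition}
\begin{proof}
All constants below are independent of $x$, $\rho$, $g$, and the set $S$. Put
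\[
 F(w)=f(x+\rho w),\quad P(w)=T_x^Nf(x+\rho w),\quad
 G(w)=\rho^dg(x+\rho w),\quad\eta=\rho^N.
\]
Then $\int_{\BB(0,2)}|G|^2(|P|+\eta)^{-2c}\le1$. By Taylor's theorem, each
derivative of $F-P$ is $O(\eta)$ on the real cube $[-1,1]^d$. Let $\sigma_\xi$
denote the ideal of $N'$-jets at $\xi$ that corresponds to
$\fj_{x+\rho\xi}(c-2\eps,N')$ under the change of variables.

Let $Y$ be the closed unit ball of $\RR^d$. Let $S\subseteq Y$ have at most $k^\#$
points, with $k^\#$ as in Theorem \ref{thm:fefferman} for $m=N'$. Apply
tensor-product Hermite interpolation to $F-P$. In the $i$-th variable, use the
$i$-th coordinates of the points of $S$ as nodes, each repeated $N'+1$ times. The
interpolant has bounded degree. Its coefficients in the Newton basis are iterated
divided differences, which are bounded by derivatives of $F-P$ of bounded order on
the cube, however close the nodes are. Adding $P$, we obtain a real polynomial
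$p_S$ with
\[
 |p_S-P|\le C\eta\ \text{ on }\BB(0,2),\qquad
 T_\xi^{N'}p_S=T_\xi^{N'}F\ \text{ for }\xi\in S.
\]
In particular, $|p_S|\le C$ and $\int|G|^2(|p_S|+\eta)^{-2c}\le C$.

Lemma \ref{lem:cutoff} gives a holomorphic $G_S$ such that
$\|G_S-G\|_{L^2}\le C\eta^\eps$ and $|G_S|^2|p_S|^{-2(c-2\eps)}$ is integrable.
After replacing $G_S$ by $G_S^\sharp$, we may assume it is real. Near each
$\xi\in S$, the function $|p_S(w)|$ is bounded by a multiple of
$|T_\xi^{N'}F(w)|+|w-\xi|^{N'}$. Therefore $T_\xi^{N'}G_S\in\sigma_\xi$.

Let $\theta$ be a fixed cutoff on $\RR^d$, equal to $1$ near $Y$ and supported in
$|w|\le3/2$. By Cauchy's estimates, $U_S=\theta(G_S-G)$ satisfies
$\|U_S\|_{N'+1}\le C\eta^\eps$. Moreover,
$T_\xi^{N'}U_S\in-T_\xi^{N'}G+\sigma_\xi$ for $\xi\in S$. Theorem
\ref{thm:fefferman} gives $U$ with $\|U\|_{N'}\le C\eta^\eps$ that satisfies these
conditions at every $\xi\in Y$. Take $u(x+\rho w)=\rho^{-d}U(w)$.
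\end{proof}

\subsection{Passage to infinite smoothness}
\begin{lemma}\label{lem:step}
Let $0<2\eps<c\le1$, $\eps N>m+d$, and $N'>m$. For each $x$, the $m$-jet of any
element of $\fj_x(c,N)$ is the $m$-jet at $x$ of an element of $\cA(c-2\eps,N')$.
Consequently, $\cA(c,N)$ lies in the closure of $\cA(c-2\eps,N')$ in
$C^m(\RR^d)$.
\end{lemma}
\begin{proof}
It suffices to consider a polynomial $P\in\fj_x(c,N)$. Since
$|z-x|^N\le2^N\rho^N$ on $\BB(x,2\rho)$, the function $g=P$ satisfies
\eqref{eq:normalized} for all small $\rho$. Let $u_\rho$ be the correction from
Proposition \ref{prop:correct}. Let $\theta_\rho$ be a cutoff equal to $1$ near $x$
and supported in $|\xi-x|<\rho$. Then
$\theta_\rho(P+u_\rho)\in\cA(c-2\eps,N')$, and its $m$-jet at $x$ differs from that
of $P$ by $O(\rho^{\eps N-d-m})$.

Let $\rho\to0$. The $m$-jets at $x$ of elements of $\cA(c-2\eps,N')$ form a
finite-dimensional vector space, so this space contains the jet of $P$.

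The closure of $\cA(c-2\eps,N')$ in $C^m(\RR^d)$ is an ideal, because smooth
functions are dense. The last assertion now follows from Theorem
\ref{thm:whitney}.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $s\ge0$ and $(h+s)/k<c\le1$. For each $m$ there is an integer $N$ such that
$\cA(c,N)$ lies in the closure of $I^{(s+1)}$ in $C^m(\RR^d)$, and
\[
 \fj_x(c,N)\subseteq T_xI^{(s+1)}+\fm_x^{m+1}\qquad\text{for all }x.
\]
The same holds for every larger $N$.
\end{proposition}
\begin{proof}
Choose $c=c_0>c_1>\cdots$ converging to some $c_*>(h+s)/k$, and put
$\eps_j=(c_j-c_{j+1})/2$. Choose increasing integers $N_j$ with
$\eps_jN_j>m+j+d$. We claim that each $\cA(c_i,N_i)$ lies in the $C^m$ closure of
$I^{(s+1)}$.

Fix $g_i\in\cA(c_i,N_i)$, a compact set $K$, and $\delta>0$. Exhaust $\RR^d$ by
increasing closed balls $K_j\supseteq K$. Lemma \ref{lem:step} lets us choose
$g_{j+1}\in\cA(c_{j+1},N_{j+1})$ for $j\ge i$, successively, so that
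\[
 \|g_{j+1}-g_j\|_{C^{m+j}(K_j)}\le2^{-j-1}\delta.
\]
For every $l$, a tail of this sequence converges in $C^l(\RR^d)$. The limit $g$ is
therefore smooth, and $\|g-g_i\|_{C^m(K)}\le\delta$.

Fix $x$ and $l$. For large $j$, Lemma \ref{lem:skoda} gives
\[
 T_x^{N_j}g_j\in\fj_x(c_*,N_j)\subseteq\fq_x^{s+1}+\fm_x^{l+1}.
\]
Passing to the limit, we get $T_xg\in\fq_x^{s+1}+\fm_x^{l+1}$. Since $l$ is
arbitrary, $T_xg\in\fq_x^{s+1}$. Thus $g\in I^{(s+1)}$, which proves the claim.

Take $N=N_0$. The first assertion is the claim for $i=0$. By Lemma \ref{lem:step},
the $m$-jets of $\fj_x(c,N_0)$ are jets of elements of $\cA(c_1,N_1)$. By the claim
for $i=1$, they are limits of $m$-jets of elements of $I^{(s+1)}$, and hence are
themselves such jets. Finally, both $\fj_x(c,N)$ and $\cA(c,N)$ shrink as $N$
increases.
\end{proof}

\subsection{Functions that dominate a root}
Fix an almost analytic extension $\tilde f$ of $f$. After multiplying $f$ by a
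nonzero constant, we assume $|\tilde f|\le1$.

\begin{lemma}\label{lem:peak}
Let $h/k<c<1$. For each $m\ge1$ there is a constant $C_m$ with the following
property. For every $z=x+iy$ with $|y|\le1$, there is $g\in I$, supported within
distance $2$ of $x$, such that
\[
 \|g\|_{m+1}\le C_m\qquad\text{and}\qquad
 |T_x^mg(z)|\ge|\tilde f(z)|^c-C_m|y|^{cm}.
\]
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $c-3\eps>h/k$. Put $\kappa=\eps/(m+1+d)$, and choose $N$ with
$\kappa(\eps N-d)\ge1$. Note that $\kappa\le1/m$ and $N\ge m$. By Proposition
\ref{prop:realize}, there is $N'\ge m+1$ such that $\cA(c-3\eps,N')$ lies in the
$C^{m+1}$ closure of $I$.

Let $0<\delta<1$ be a small constant, to be fixed below. The constants $C$ in this
proof are independent of $z$ and $\delta$. Put $a=|\tilde f(z)|$. If
$|y|^m\ge\delta^ma$, then $g=0$ works, provided $C_m\ge\delta^{-cm}$. So assume
$|y|<\delta a^{1/m}$, and put $\rho=\delta a^\kappa$. Then $|y|<\rho\le1$. By
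\eqref{eq:aa},
\[
 |\tilde f(z)-T_x^Nf(z)|\le C|y|^{N+1}\le C\delta a\le a/2
\]
if $\delta$ is small.

Apply Theorem \ref{thm:L2}$(\ref{L2:OT})$ on $\BB(x,2\rho)$ to the weight
$2(c-\eps)\log(|T_x^Nf|+\rho^N)$, and take a real component using $\sharp$. We get
a real holomorphic function $g_0$ that satisfies \eqref{eq:normalized} with
exponent $c-\eps$, and
\[
 |g_0(z)|\ge C^{-1}a^{c-\eps}.
\]
Since $\|g_0\|_{L^2}\le C$, Cauchy's estimates give
$|\partial^\alpha g_0|\le C\rho^{-d-|\alpha|}$ on $\BB(x,\rho)$ for
$|\alpha|\le m+1$. Hence
\[
 |g_0(z)-T_x^mg_0(z)|\le C\rho^{-d-m-1}|y|^{m+1}.
\]
Let $u$ be the correction of $g_0$ from Proposition \ref{prop:correct}. Then
$|T_x^mu(z)|\le C\rho^{\eps N-d}\le C\delta a$. We fix $\delta$ so small that this
is at most half of the lower bound for $|g_0(z)|$.

Let $\theta_\rho(\xi)=\theta((\xi-x)/\rho)$, where $\theta$ is a fixed cutoff equal
to $1$ near $0$ and supported in the open unit ball. The function
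$g_1=\rho^{m+1+d}\theta_\rho(g_0+u)$ lies in $\cA(c-3\eps,N')$. Since
$\rho^{m+1+d}=\delta^{m+1+d}a^\eps$, we have
\[
 \|g_1\|_{m+1}\le C,\qquad
 |T_x^mg_1(z)|\ge C^{-1}\delta^{m+1+d}a^c-C|y|^{m+1}.
\]
We can approximate $g_1$ arbitrarily well in $C^{m+1}$ by elements of $I$. After
multiplying them by a cutoff equal to $1$ on $|\xi-x|\le1$, we may assume they are
supported within distance $2$ of $x$. A constant multiple of a sufficiently close
approximation has the required properties.
\end{proof}

The next result replaces this family of functions by finitely many.

\begin{proposition}\label{prop:finite}
Let $r$ be an integer, and let $1<t<\min\{r,k/h\}$. There are compactly supported
$g_1,\dots,g_r\in I$, almost analytic extensions
$\tilde g=(\tilde g_1,\dots,\tilde g_r)$, and a gauge $\omega$ such that
\begin{equation}\label{eq:integral}
 \int_{\CC^d}\frac{|\tilde f(z)|}{(|\tilde g(z)|+\omega(y))^t}<\infty.
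\end{equation}
\end{proposition}
\begin{proof}
Put $c=1/t$, and choose $b$ with $h/k<b<c$.\smallskip

\emph{Step 1: a bounded family.} We construct a set $\cK\subseteq I$ that is
bounded in $C^\infty(\RR^d)$ and supported in a fixed closed ball $D$, such that
for every $m\ge1$ there is a constant $C_m'$ with
\begin{equation}\label{eq:family}
 |\tilde f(z)|^c\le\sup_{g\in\cK}|T_x^mg(z)|+C_m'|y|^{bm}\qquad(|y|\le1).
\end{equation}
Let $C_j\ge1$ be the constants from Lemma \ref{lem:peak} for the exponent $b$.
Choose $1=\delta_1>\delta_2>\cdots$ tending to $0$, with
$C_j\delta_j^{c-b}\le C_1$. The set
$Z_j=\{\delta_{j+1}\le|\tilde f|\le\delta_j\}$ is compact. For $z\in Z_j$, multiply
the function from Lemma \ref{lem:peak}, with $m=j$, by $4|\tilde f(z)|^{c-b}$. This
gives $g\in I$ with
\begin{equation}\label{eq:level}
 \|g\|_{j+1}\le4C_1,\qquad|T_x^jg(z)|>3|\tilde f(z)|^c-4C_1|y|^{bj}.
\end{equation}
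The last inequality is an open condition on $z$. Thus a finite set $\cK_j$ of such
functions serves for all $z\in Z_j$. Put $\cK=\bigcup_j\cK_j$. The first inequality
in \eqref{eq:level} and the finiteness of each $\cK_j$ show that $\cK$ is bounded
in every norm $\|\cdot\|_m$.

Fix $m$, let $z\in Z_j$, and take $g\in\cK_j$ satisfying \eqref{eq:level}. If
$j\ge m$, then $|T_x^jg(z)-T_x^mg(z)|\le4C_1e^d|y|^{m+1}$, and \eqref{eq:family}
follows. If $j<m$, then $|\tilde f(z)|\ge\delta_m$. In this case
$4C_1|y|^{bj}+|T_x^jg(z)-T_x^mg(z)|\le2\delta_m^c$ whenever $|y|$ is smaller than a
constant depending only on $m$. This gives \eqref{eq:family} for those $y$. For the
remaining $y$, it holds after enlarging $C_m'$.\smallskip

\emph{Step 2: random elements.} Write $H^m$ for the Sobolev spaces. Choose
$\eta_m>0$ with $\sum_{m\ge0}\eta_m\sup_{g\in\cK}\|g\|_{H^m}^2\le1$. Let $\cH$ be
the space of $g\in I$ that are supported in $D$ and have
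\[
 \|g\|_\cH^2=\sum_m\eta_m\|g\|_{H^m}^2<\infty.
\]
Since $I$ is closed, this is a separable Hilbert space, and its unit ball contains
$\cK$. Let $(e_\nu)$ be an orthonormal basis. The sum
$\sum_\nu|\partial^\alpha e_\nu(x)|^2$ is the squared norm of the functional
$g\mapsto\partial^\alpha g(x)$, so it is bounded in $x$ by Sobolev's inequality.
Integrating over $D$ gives $\Lambda_m\coloneqq\sum_\nu\|e_\nu\|_{H^m}^2<\infty$.

Let $X_{j\nu}$ be independent standard real Gaussian variables, and put
$g_j=\sum_\nu X_{j\nu}e_\nu$ for $1\le j\le r$. Almost surely these series converge
in every $H^m$, so $g_j\in I$. Also, $\EE\|g_j\|_{H^m}^2=\Lambda_m$. By Markov's
inequality, with probability at least $1/2$ all the $g_j$ lie in the bounded set
\[
 \cB=\{g\in C^\infty(\RR^d)\mid g\text{ is supported in }D,\
 \|g\|_{H^m}^2\le2^{m+2}r\Lambda_m\text{ for all }m\}.
\]
Use the extension formula \eqref{eq:borel} for $\cB\cup\cK$. For $y\ne0$, put
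$B(z)^2=\sum_\nu|\tilde e_\nu(z)|^2$, so that $B(z)\ge\sup_{g\in\cK}|\tilde g(z)|$.
By \eqref{eq:family} and the uniformity in \eqref{eq:aa}, there is a gauge $\omega$
with
\[
 |\tilde f(z)|^c\le B(z)+\omega(y).
\]

Either the real parts or the imaginary parts of
$\tilde g_1(z),\dots,\tilde g_r(z)$ are independent centered Gaussians with a common
variance at least $B(z)^2/2$. Since $t<r$, we get
$\EE|\tilde g(z)|^{-t}\le CB(z)^{-t}$ when $B(z)>0$. In all cases,
\[
 \EE\bigl(|\tilde g(z)|+\omega(y)\bigr)^{-t}\le C\bigl(B(z)+\omega(y)\bigr)^{-t}.
\]
The expected value of the integrand in \eqref{eq:integral} is therefore bounded,
and $\tilde f$ has compact support. So the integral is finite almost surely. Choose
an outcome for which it is finite and all $g_j$ lie in $\cB$.
\end{proof}

\section{Division by smooth functions}\label{sect:division}
We use the formalism of \cite{And03}. Fix $x\in\RR^d$, and consider forms in
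$\zeta\in\CC^d$. Let $\iota$ be contraction with
$2\pi i\sum_l(\zeta_l-x_l)\partial/\partial\zeta_l$, and put $\nabla=\iota-\db$.
This is an antiderivation with $\nabla^2=0$. The forms
\[
 b=\frac1{2\pi i}\frac{\partial|\zeta-x|^2}{|\zeta-x|^2},\qquad
 v=\sum_{l=0}^{d-1}b\wedge(\db b)^l
\]
satisfy $\iota b=1$ and, as currents, $\nabla v=1-[x]$.

Let $\varphi\in C_c^\infty(\CC^d)$. Let $w=w_{0,0}+\dots+w_{d,d}$ be smooth near $x$
and near the support of $\varphi$, with $\nabla w=0$ and $w_{0,0}(x)=1$. Applying
Stokes' theorem to $\nabla(\varphi\,w\wedge v)$ gives
\begin{equation}\label{eq:koppelman}
 \varphi(x)=\int\varphi\,w-\int\db\varphi\wedge w\wedge v,
\end{equation}
where only components of bidegree $(d,d)$ are integrated.

\begin{proposition}\label{prop:division}
Let $f,g_1,\dots,g_r\in C_c^\infty(\RR^d)$ and $n\ge1$. Suppose that
\eqref{eq:integral} holds for some almost analytic extensions, some gauge $\omega$,
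and some $t>n+2d$. Then $f\in(g_1,\dots,g_r)^n$ in $C^\infty(\RR^d)$.
\end{proposition}
\begin{proof}
Write $y=\operatorname{Im}\zeta$. Enlarging $\omega$ preserves \eqref{eq:integral},
so we may assume $|\db\tilde f|\le\omega^t$. Put $\gamma=|\tilde g|+\omega$. All
estimates below are for $\zeta$ in the support of $\tilde f$ and $x$ in a compact
subset of $\RR^d$.\smallskip

\emph{Step 1: the weight.} Define
\[
 H_j=\frac1{2\pi i}\sum_l\biggl(\int_0^1
 \frac{\partial\tilde g_j}{\partial\zeta_l}\bigl(x+\tau(\zeta-x)\bigr)\,d\tau
 \biggr)d\zeta_l.
\]
By the fundamental theorem of calculus,
\[
 \iota H_j=\tilde g_j(\zeta)-g_j(x)-e_j(\zeta,x),
\]
where $e_j$ is the corresponding integral of $\db\tilde g_j$. All derivatives of
$e_j$ in $(\zeta,x)$ are $O(|y|^m)$ for every $m$.

Let $\chi$ be a smooth function with values in $[0,1]$ that equals $0$ on
$(-\infty,1]$ and $1$ on $[4,\infty)$. On the open set $\{\gamma>0\}$, define the
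smooth functions
\[
 \chi_0=\chi(|\tilde g|^2/\omega^2),\qquad
 \sigma_j=\chi_0\,\overline{\tilde g_j}/|\tilde g|^2,\qquad
 \theta=1-\chi_0+\sum_j\sigma_je_j,
\]
where $\chi_0=1$ if $\omega=0$ and $\sigma_j=0$ if $\tilde g=0$. We have
$|\sigma_j|+|\db\chi_0|\le C\gamma^{-1}$ and $|\db\sigma_j|\le C\gamma^{-2}$.

Put $Q=\sum_j\sigma_jH_j+\theta b$. Then $\iota Q=1-\sum_j\sigma_jg_j(x)$, so
\[
 W\coloneqq1-\nabla Q=\sum_j\sigma_j(\zeta)g_j(x)+\db Q
 \qquad\text{satisfies}\qquad\nabla W=0.
\]
Since $(\db Q)^{d+1}=0$, we can write
\begin{equation}\label{eq:expand}
 W^{n+d}=\sum_{|\beta|=n}g(x)^\beta V_\beta,\qquad
 V_\beta=\frac{n!}{\beta!}\,\sigma^\beta\sum_{l=0}^d\binom{n+d}{l}
 \Bigl(\sum_j\sigma_jg_j(x)\Bigr)^{d-l}(\db Q)^l.
\end{equation}

\emph{Step 2: estimates.} Assume $y\ne0$. As $|\zeta-x|\ge|y|$, each derivative of
$b$ or $v$ is bounded by a power of $|y|^{-1}$.

Where $|\tilde g|\ge2\omega$, we have $\theta=\sum_j\sigma_je_j$, and the flatness
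of the $e_j$ absorbs these powers. Where $|\tilde g|\le2\omega$, we have
$\gamma\le3\omega$. Since $\omega$ is flat, any power of $|y|^{-1}$ is then
$O(\gamma^{-\eps})$ for every $\eps>0$. In both regions,
$|\partial_x^\alpha\db Q|\le C_{\alpha,\eps}\gamma^{-2-\eps}$. Hence the component
of $V_\beta$ of bidegree $(l,l)$ satisfies
\begin{equation}\label{eq:V}
 |\partial_x^\alpha(V_\beta)_{l,l}|\le C_{\alpha,\eps}\,\gamma^{-n-d-l-\eps}
 \qquad\text{for all }\alpha\text{ and all }\eps>0.
\end{equation}

Fix $\eps$ with $n+2d+2\eps\le t$, and put
\[
 u_\beta(x)=\int\tilde f\,V_\beta-\int\db\tilde f\wedge V_\beta\wedge v.
\]
Each $x$-derivative of the first integrand is $O(|\tilde f|\gamma^{-t})$, which is
integrable by \eqref{eq:integral}. Each $x$-derivative of the second is
$O(\omega^\eps|y|^{-A})$ for some $A$, and so is bounded. Thus $u_\beta$ is
smooth.\smallskip

\emph{Step 3: the identity.} We claim that $f=\sum_\beta g^\beta u_\beta$. Taking
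real parts will finish the proof.

Suppose $g(x)=0$. Then $\gamma\le C|\zeta-x|$ near $x$. Since $t>2d$,
\eqref{eq:integral} forces $f(x)=0$, and both sides vanish.

Suppose $g(x)\ne0$. Near $\zeta=x$ we have $\chi_0=1$, so $\theta$ is flat at $x$
and $\theta b$ is smooth. Thus $W$ is smooth on $\{\gamma>0\}$, and
$W_{0,0}(x)=1$. Apply \eqref{eq:koppelman} with $w=W^{n+d}$ and
$\varphi=\chi_\tau\tilde f$, where
\[
 \chi_\tau=\chi\bigl((|\tilde g|^2+\omega^2)/\tau^2\bigr)
\]
and $\tau>0$ is small. The form $\db\chi_\tau$ is $O(\gamma^{-1})$. It is supported
where $\gamma\le3\tau$, hence away from $x$. Only the components $w_{l,l}$ with
$l\le d-1$ contribute to $\int\tilde f\,\db\chi_\tau\wedge w\wedge v$. By
\eqref{eq:V}, that integral is bounded by
\[
 C\int_{\gamma\le3\tau}|\tilde f|\,\gamma^{-t},
\]
which tends to $0$ with $\tau$. By dominated convergence and \eqref{eq:expand}, the
remaining terms tend to $\sum_\beta g(x)^\beta u_\beta(x)$.
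\end{proof}

\section{Proofs of Theorems A, B, C, and D}\label{sect:proofs}
Theorem \ref{thm:A} is Theorem \ref{thm:B} with $h=d$, for the presentation
$\fq_x=\fm_x$ if $x\in E$ and $\fq_x=\hO_x$ otherwise.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $r=n+2d+1$. First suppose that $M=\RR^d$ and $f$ has compact support. Since
$k/h>n+2d$, we can choose $t$ with
\[
 n+2d<t<\min\{r,k/h\}.
\]
Propositions \ref{prop:finite} and \ref{prop:division} give $g_1,\dots,g_r\in I$
with $f\in(g_1,\dots,g_r)^n$.

In general, $M$ has a locally finite open cover $(U_i)$ such that each $U_i$ is
relatively compact in a chart diffeomorphic to $\RR^d$, and the $U_i$ fall into
$d+1$ classes of pairwise disjoint sets. For example, take the open stars of the
vertices in the barycentric subdivision of a fine triangulation. Let $(\theta_i)$
be a subordinate partition of unity, and let $\psi_i\in C_c^\infty(U_i)$ equal $1$
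on the support of $\theta_i$.

The first case applies to $\theta_if$ in its chart, with the restricted
presentation. It gives an $r$-tuple $g_i$ and an identity
$\theta_if=\sum_{|\beta|=n}g_i^\beta u_{i\beta}$. The entries of $\psi_ig_i$,
extended by zero, lie in $I$. Multiply the identity by $\psi_i^{n+1}$ and sum over
the indices $i$ in one class. Since their supports are disjoint,
\[
 \sum_i\theta_if=\sum_{|\beta|=n}\Bigl(\sum_i\psi_ig_i\Bigr)^\beta
 \Bigl(\sum_i\psi_iu_{i\beta}\Bigr).
\]
The entries of $\sum_i\psi_ig_i$ lie in $I$, because membership in $I$ is a
pointwise condition. Adding the $d+1$ resulting identities proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $k=s+nh+1$, and let $f\in I^{(k)}$. By Theorem \ref{thm:whitney}, it suffices
to show that $T_xf\in\prod_iT_xI^{(s_i+1)}$ for each $x$. Using a chart and a
cutoff, we may assume we are in the situation of Notation \ref{not:main}.

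Choose rational numbers $c_i>(s_i+h)/k$ with $\sum_ic_i=1$. Fix $m$. For large $N$,
subadditivity \eqref{eq:subadd} and Proposition \ref{prop:realize} give
\[
 T_xf\in\fj_x(1,N)\subseteq\prod_i\fj_x(c_i,N)
 \subseteq\prod_iT_xI^{(s_i+1)}+\fm_x^{m+1}.
\]
Since $m$ is arbitrary, Krull's intersection theorem finishes the proof.
\end{proof}

For the lower bound we use shrinking copies of a star configuration. Bocci and
Harbourne \cite{BH10} used such configurations to prove asymptotic optimality in
polynomial rings.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Choose $q\ge d$ with $q>n(d-1)$. Choose affine functions $\ell_1,\dots,\ell_q$ on
$\RR^d$ such that any $d$ of them have exactly one common zero and no $d+1$ have
one. Let $S$ be the set of these $\binom qd$ common zeros. For each point of $S$,
the product of the $\ell_i$ that are nonzero there has degree $q-d$ and vanishes at
the other points. By counting dimensions, evaluation on $S$ is an isomorphism on
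the polynomials of degree at most $q-d$.

The polynomial $P=(\ell_1\cdots\ell_q)^{n-1}$ vanishes to order $d(n-1)$ on $S$.
Its degree is
\[
 e=q(n-1)<n(q-d+1).
\]
Put $x_j=(2^{-j},0,\dots,0)$ and $\rho_j=\exp(-j^3)$. Let $\theta$ be a cutoff equal
to $1$ near $0$ and supported in $|x|\le1/4$. For $j_0$ large, define
\[
 E=\{0\}\cup\bigcup_{j\ge j_0}(x_j+\rho_jS),\qquad
 f(x)=\sum_{j\ge j_0}\exp(-j^2)\,\theta\bigl(2^j(x-x_j)\bigr)\,\rho_j^e\,
 P\Bigl(\frac{x-x_j}{\rho_j}\Bigr).
\]
The summands have disjoint supports, and the polynomials $\rho_j^eP(\,\cdot/\rho_j)$
have bounded coefficients. Thus $f$ is smooth and flat at $0$. Every other point
$\xi\in E$ is isolated, so $T_\xi I_E=\fm_\xi$, and
$T_\xi f\in\fm_\xi^{d(n-1)}$. Theorem \ref{thm:whitney} gives
$f\in(I_E^{d(n-1)})^{\cl}$.

Let $g\in I_E$. By Taylor's theorem, the polynomial
$w\mapsto T_{x_j}^{q-d}g(x_j+\rho_jw)$ is $O(\rho_j^{q-d+1})$ on $S$. So are its
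coefficients, and therefore
\[
 \partial^\alpha g(x_j)=O(\rho_j)\qquad\text{for }|\alpha|\le q-d.
\]
When a product of $n$ functions is differentiated $e$ times, in each term of the
Leibniz expansion some factor receives at most $q-d$ derivatives. Hence all
derivatives of order $e$ of an element of $I_E^n$ are $O(\rho_j)$ at $x_j$. But
some derivative of $f$ of order $e$ at $x_j$ is a fixed nonzero multiple of
$\exp(-j^2)$. Thus $f\notin I_E^n$.
\end{proof}

\end{document}
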